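\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Survival among renewal traps: a short proof]{A short proof of the limit
theorem for a simple random walk among power-law renewal traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poisat and Simenhaus determined the limit law of the rescaled logarithm of the
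quenched survival probability for a one-dimensional random walk among soft traps
with independent power-law gaps. We give a short, self-contained proof of their
theorem for every tail exponent and every killing strength. The lower bound is
one application of the Markov property. The upper bound comes from an
eigenfunction expansion and an entrywise comparison of $2\times2$ matrices. The
argument gives more: for any unbounded gap law with a finite logarithmic moment,
minus the logarithm of the survival probability is almost surely equivalent to an
explicit minimum over the gaps.
\end{abstract}

\maketitle

\noindent{\it Conventions.} We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.
Inequalities between matrices are understood entry by entry.

\section{Introduction and model}\label{sec:intro}

A random walk that must survive for a long time among traps can travel to a long
trap-free interval and wait there. It pays once for the traps crossed on the way,
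and once for being confined. Poisat and Simenhaus~\cite{PS20} proved that, when
the gaps between traps have a power-law tail, the best compromise between these
two costs gives the logarithm of the survival probability to leading order. They
deduced a limit theorem, which is Theorem~\ref{thm:main} below.

The main difficulty is to show that the two costs add up in the upper bound. In
our proof they are the two factors of a single term in an eigenfunction
expansion. An eigenvalue $\cos\theta$ contributes $(\cos\theta)^n$ times the value
of its eigenfunction next to the starting point. This eigenfunction grows
exponentially, at almost the rate that governs the crossing of traps, until it
meets a gap of length about $\pi/\theta$ or more. The position of that gap
therefore bounds the initial value of the eigenfunction, while its length bounds
$(\cos\theta)^n$.

\medskip
\noindent{\it Outline.} The rest of this section sets up the model and discusses
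earlier work. The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:tools} establishes the growth estimate just described. The
survival probability is bounded from below in Section~\ref{sec:lower} and from
above in Section~\ref{sec:upper}, and the limit law is computed in
Section~\ref{sec:proof}.

\subsection{The walk and the traps}
Let $(S_k)_{k\ge0}$ be the simple symmetric random walk on $\Z$. Its law is
$\bP_x$ when $S_0=x$, and $\bP=\bP_0$. Put $H_x=\inf\{k\ge1\colon S_k=x\}$. The
traps form a set $\tau=\{0=\tau_0<\tau_1<\cdots\}$ of integers, with \emph{gaps}
$T_i=\tau_i-\tau_{i-1}$. Fix $\beta>0$. At each time $k\ge1$ with $S_k\in\tau$, the
walk is killed with probability $1-e^{-\beta}$, independently of everything else.
Let $\sigma$ be the time of death. With $V(x)=\beta\ind_{\{x\in\tau\}}$, the
\emph{survival probability} is
\begin{equation}\label{eq:Z}
Z_n=\bP(\sigma>n;\ S_1,\dots,S_n>0)
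=\bE\Big[e^{-\sum_{k=1}^nV(S_k)};\ S_1,\dots,S_n>0\Big].
\end{equation}

\subsection{Assumptions on the gaps}
Under a probability $\bbP$, the gaps are i.i.d.\ and $\N$-valued. We assume
throughout that
\begin{equation}\label{eq:general}
\bbE\log T_1<\infty\qquad\text{and}\qquad\bbP(T_1>t)>0\quad\text{for all }t.
\end{equation}
For the limit law we make the stronger assumption that, for some $\gamma,c>0$,
\begin{equation}\label{eq:tail}
\bbP(T_1>t)\sim c\,t^{-\gamma},\qquad t\to\infty.
\end{equation}
The hypothesis of~\cite{PS20} is $\bbP(T_1=t)\sim c_\tau t^{-1-\gamma}$. It
implies~\eqref{eq:tail} with $c=c_\tau/\gamma$.

\subsection{Related work}
The proof in~\cite{PS20} splits paths according to the furthest record gap they
visit. It extends estimates of Caravenna and P\'etr\'elis~\cite{CP09} for equally
spaced traps, and works on an intersection of eleven good events for the
environment. The sequel~\cite{PS24} builds on the same tools to prove that the
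surviving walk localizes, a question we do not treat. We know of no other proof of
the limit theorem. From~\cite{PS20} we take the subadditive construction of the
crossing cost, the idea of waiting in one gap, and the functional minimized
in~\eqref{eq:m}. None of the results of that paper is assumed.

The tools in our upper bound are classical. Eigenfunction expansions are standard
for the parabolic Anderson model~\cite{Ko16}, and one appears, for a different
matrix, in the appendix of~\cite{PS20}. Transfer matrices from one impurity to the
next belong to the theory of the Kronig--Penney and Frisch--Lloyd models,
see~\cite{FL60,CTT10}. Bishop and Wehr~\cite{BW12} use the sinusoidal shape of an
eigenfunction inside the gaps to estimate the ground state energy of a Bernoulli
potential. Our contribution is the comparison in Proposition~\ref{prop:growth} and
its use in Section~\ref{sec:upper}.

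\section{Results}\label{sec:results}

\subsection{The cost of crossing a trap}
For $\ell\ge1$, let
\[
p_\ell=\bP(H_{\tau_\ell}<H_0\wedge\sigma)
\]
be the probability of reaching the $\ell$-th trap, and surviving that visit,
before any return to $0$.

\begin{proposition}[\cite{PS20}]\label{prop:lambda}
There is a constant $\lambda=\lambda(\beta)\in[\beta,\infty)$ such that
$-\ell^{-1}\log p_\ell\to\lambda$, $\bbP$-almost surely.
\end{proposition}

\begin{proof}
Kingman's theorem~\cite{Ki68} says the following. Let $(X_{i,j})_{0\le i<j}$ be
non-negative, with $\bbE X_{0,1}<\infty$, $X_{i,k}\le X_{i,j}+X_{j,k}$, and
$X_{i,j}=X_{0,j-i}\circ\vartheta^i$ for an ergodic measure-preserving map
$\vartheta$. Then $X_{0,\ell}/\ell$ converges almost surely to a finite constant.

Take $X_{i,j}=-\log\bP_{\tau_i}(H_{\tau_j}<H_{\tau_i}\wedge\sigma)$, and let
$\vartheta$ be the shift of the gap sequence. Subadditivity follows from the Markov
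property at $H_{\tau_j}$, after forbidding returns to $\tau_j$. By the gambler's
ruin formula, $X_{0,1}=\beta+\log(2T_1)$, which is integrable. Finally
$p_\ell\le e^{-\beta\ell}$, since at least $\ell$ visits to traps must be survived.
\end{proof}

\subsection{Statement of the results}

\begin{theorem}[Poisat and Simenhaus]\label{thm:main}
Assume~\eqref{eq:tail} and set $N=n^{\gamma/(\gamma+2)}$. As $n\to\infty$, the
variable $-N^{-1}\log Z_n$ converges in $\bbP$-distribution to
\[
F=\inf_{(x,y)\in\Pi}\Big\{\lambda x+\frac{\pi^2}{2y^2}\Big\},
\]
where $\Pi$ is a Poisson point process on $[0,\infty)\times(0,\infty)$ with
intensity $\dd x\otimes c\gamma\,y^{-1-\gamma}\dd y$.
\end{theorem}

We derive it from an almost sure statement. Define
\begin{equation}\label{eq:m}
m_n=\min_{\ell\in\N_0}\Big\{\lambda\ell+\frac{\pi^2n}{2T_{\ell+1}^2}\Big\}.
\end{equation}
The minimum is attained because $\lambda>0$.

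\begin{theorem}\label{thm:as}
Under~\eqref{eq:general}, $\bbP$-almost surely,
\[
\lim_{n\to\infty}\frac{-\log Z_n}{m_n}=1.
\]
\end{theorem}

\subsection{Comments}

\noindent{\bf 1.} In the arXiv version of~\cite{PS20} the intensity is written
$\dd x\otimes c_\tau\gamma\,y^{-1-\gamma}\dd y$. It is obtained there from the limit
$n\bbP(T_1>yn^{1/\gamma})\to c_\tau y^{-\gamma}$, in which $c_\tau$ plays the role of
our tail constant $c$. If $c_\tau$ is the constant in
$\bbP(T_1=t)\sim c_\tau t^{-1-\gamma}$, the intensity should read
$\dd x\otimes c_\tau y^{-1-\gamma}\dd y$. Apart from this normalization,
Theorem~\ref{thm:main} has the same conclusion as the theorem of~\cite{PS20}.

\medskip
\noindent{\bf 2.} Several ingredients of the original proof are no longer needed.
The lower bound uses no estimate on the time taken to reach the chosen gap. The
upper bound uses no records, no periodized environment, no count of the crossings
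of long gaps and no perturbation of $\beta$. The limit law is computed without
convergence of point processes. All values of $\gamma$ are handled together.

\medskip
\noindent{\bf 3.} Theorem~\ref{thm:as} reduces the problem for other gap laws to a
question about independent variables. For example, if
$\bbP(T_1>t)\sim(\log t)^{-\alpha}$ with $\alpha>1$, then
$-(\frac12\log n)^{-\alpha}\log Z_n$ converges in law to an exponential variable
with mean $\lambda$; see the end of Section~\ref{sec:proof}. This is an instance of
the case $\gamma=0$, which is left open in~\cite{PS20}.

\section{Key tools}\label{sec:tools}

\subsection{Typical environments}
By Proposition~\ref{prop:lambda}, assumption~\eqref{eq:general} and the strong law
of large numbers, almost every environment has the following properties as
$\ell\to\infty$:
\begin{itemize}
\item[(E1)] $-\ell^{-1}\log p_\ell\to\lambda$;
\item[(E2)] the gaps are unbounded, and $\log T_{\ell+1}=o(\ell)$;
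\item[(E3)] $\ell^{-1}\#\{i\le\ell\colon T_i>t\}\to\bbP(T_1>t)$ for every $t\in\N$.
\end{itemize}
We fix such an environment until the end of Section~\ref{sec:upper}. Constants may
depend on it. Let $\ell_n$ be the smallest minimizer in~\eqref{eq:m}, and put
$t_n=T_{\ell_n+1}$.

\begin{lemma}\label{lem:m}
As $n\to\infty$, both $\ell_n$ and $t_n$ tend to infinity. Moreover $m_n=o(n)$ and
$\log n=o(m_n)$.
\end{lemma}

\begin{proof}
For every $\ell$ we have $\limsup m_n/n\le\pi^2/(2T_{\ell+1}^2)$, so $m_n=o(n)$
by~(E2). Since $m_n\ge n/t_n^2$, it follows that $t_n\to\infty$, and hence
$\ell_n\to\infty$. Now $m_n\ge\lambda\ell_n\to\infty$, and (E2) gives
$\log n\le\log m_n+2\log t_n=\log m_n+o(\ell_n)=o(m_n)$.
\end{proof}

\subsection{Transfer matrices}
For $\theta\in[0,\pi/2]$, define $u_\theta$ by $u_\theta(-1)=-1$, $u_\theta(0)=0$ and
\begin{equation}\label{eq:rec}
u_\theta(x+1)+u_\theta(x-1)=2\cos\theta\;e^{V(x)}u_\theta(x),\qquad x\in\N_0.
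\end{equation}
In particular $u_\theta(1)=1$. The case $\theta=0$ encodes the crossing
probabilities.

\begin{lemma}\label{lem:u0}
For $\ell\ge1$ we have $u_0(\tau_\ell)=1/(2e^\beta p_\ell)$.
\end{lemma}

\begin{proof}
Let $H=\inf\{k\ge0\colon S_k\in\{0,\tau_\ell\}\}$. By~\eqref{eq:rec}, the process
$u_0(S_k)\,e^{-\sum_{j=0}^{k-1}V(S_j)}$ stopped at $H$ is a bounded martingale under
$\bP_1$. Hence
\[
1=u_0(\tau_\ell)\,\bE_1\Big[e^{-\sum_{j=0}^{H-1}V(S_j)};\ S_H=\tau_\ell\Big]
=u_0(\tau_\ell)\,2e^\beta p_\ell.
\]
The factor $2e^\beta$ accounts for the first step from $0$ to $1$ and for the visit
to $\tau_\ell$.
\end{proof}

Set $b=(e^\beta-1)\cos\theta$ and $s_k=\sin(k\theta)/\sin\theta$, with $s_k=k$ when
$\theta=0$. For $t\in\N$, define
\begin{equation}\label{eq:M}
M_\theta(t)=s_t\begin{pmatrix}b&1\\ b^2-\sin^2\theta&b\end{pmatrix}
+\cos(t\theta)\begin{pmatrix}1&0\\ 2b&1\end{pmatrix}.
\end{equation}
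All the entries of $M_0(t)$ are positive.

\begin{lemma}\label{lem:transfer}
For $\ell\ge1$, $u_\theta(\tau_\ell)$ is the upper right entry of
$M_\theta(T_\ell)\cdots M_\theta(T_1)$.
\end{lemma}

\begin{proof}
Write $u=u_\theta$, and let $v(x)=\frac12(u(x+1)-u(x-1))$ be its centred
difference. At a trap $z$, equation~\eqref{eq:rec} gives
\begin{equation}\label{eq:trap}
u(z\pm1)=(\cos\theta+b)\,u(z)\pm v(z).
\end{equation}
Let $x$ and $y=x+t$ be consecutive traps, and put $w=b\,u(x)+v(x)$. Then
\begin{equation}\label{eq:sine}
u(x+k)=u(x)\cos(k\theta)+w\,s_k,\qquad0\le k\le t,
\end{equation}
because the two sides agree at $k=0,1$ and satisfy the same recursion inside the
gap. We have $\cos((t-1)\theta)=\cos\theta\cos(t\theta)+s_t\sin^2\theta$ and
$s_{t-1}=s_t\cos\theta-\cos(t\theta)$. So \eqref{eq:sine} at $k=t$ and $k=t-1$,
together with~\eqref{eq:trap} at $z=y$, yields
\begin{align*}
u(y)&=u(x)\cos(t\theta)+w\,s_t,\\
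v(y)&=b\,u(y)+u(y)\cos\theta-u(y-1)
=b\,u(y)-u(x)\,s_t\sin^2\theta+w\cos(t\theta).
\end{align*}
Substituting for $w$, we find $\binom{u(y)}{v(y)}=M_\theta(t)\binom{u(x)}{v(x)}$.
The lemma follows since $u(0)=0$ and $v(0)=1$.
\end{proof}

\subsection{Growth before the first long gap}
We now show that, for small $\theta$, the function $u_\theta$ grows almost as fast as
$u_0$ until it meets a gap of length about $\pi/\theta$ or more.

\begin{proposition}\label{prop:growth}
Let $\eps\in(0,1)$. There exist $\theta_0\in(0,\pi/2)$ and $C\ge1$ with the following
property. If $\theta\in[0,\theta_0]$ and $\ell\ge1$ satisfy
\begin{equation}\label{eq:short}
\theta\,T_i\le(1-\eps)\pi\qquad\text{for all }1\le i\le\ell,
\end{equation}
then $u_\theta(\tau_\ell)\ge C^{-1}e^{(1-\eps)\lambda\ell}$, and $u_\theta>0$ on
$\{1,\dots,\tau_\ell\}$.
\end{proposition}

\begin{proof}
{\bf Step 1. A large gap loses at most a constant factor.}
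Let $\rho\in(0,1)$ be the value at $(1-\eps)\pi$ of the function $\sin z/z$, which is
decreasing on $[0,\pi]$. If $0\le\theta\le(1-\eps)\pi/t$, then $s_t\ge\rho t$. Thus,
as $t\to\infty$, we have $s_t\to\infty$ and $\theta\to0$ uniformly over this range of
$\theta$. By~\eqref{eq:M}, with the same uniformity,
\[
\frac{M_\theta(t)}{s_t}\longrightarrow B:=\begin{pmatrix}a&1\\ a^2&a\end{pmatrix},
\qquad a=e^\beta-1.
\]
The entries of $B$ are positive. So, for $t_0$ large enough,
\begin{equation}\label{eq:large}
M_\theta(t)\ge\frac{\rho t}{2}\,B\ge\frac\rho4\,M_0(t)
\qquad\text{whenever }t>t_0\text{ and }0\le\theta t\le(1-\eps)\pi.
\end{equation}
Increasing $t_0\in\N$, we may also assume that
$\bbP(T_1>t_0)\log(4/\rho)\le\eps\lambda/3$.

\smallskip
\noindent{\bf Step 2. The other gaps lose almost nothing.}
For fixed $t$, the matrix $M_\theta(t)$ tends to $M_0(t)$ as $\theta\to0$, and
$M_0(t)$ has positive entries. Hence there is $\theta_0\in(0,\pi/2)$ such that
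\begin{equation}\label{eq:small}
M_\theta(t)\ge e^{-\eps\lambda/3}M_0(t)
\qquad\text{whenever }t\le t_0\text{ and }0\le\theta\le\theta_0.
\end{equation}

\smallskip
\noindent{\bf Step 3. Conclusion.}
Entrywise inequalities between non-negative matrices can be multiplied. If
$\theta\le\theta_0$ and~\eqref{eq:short} holds, then \eqref{eq:large},
\eqref{eq:small} and Lemma~\ref{lem:transfer} give
\[
u_\theta(\tau_\ell)\ge e^{-\eps\lambda\ell/3}\,
(\rho/4)^{\#\{i\le\ell\colon T_i>t_0\}}\,u_0(\tau_\ell).
\]
The right-hand side is positive and does not depend on $\theta$. By
Lemma~\ref{lem:u0}, (E1) and (E3), its exponential growth rate in $\ell$ is at least
$(1-2\eps/3)\lambda$. It is therefore at least $C^{-1}e^{(1-\eps)\lambda\ell}$ for some
$C\ge1$ and all $\ell\ge1$.

The same bound shows that $u_\theta(\tau_i)>0$ for all $1\le i\le\ell$. Let $x$ and
$x+t\le\tau_\ell$ be consecutive traps. By~\eqref{eq:short}, $s_1,\dots,s_t$ are
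positive. Then $s_k$ and $s_{t-k}$ are independent solutions of the recursion inside
the gap, so
\[
s_t\,u_\theta(x+k)=s_{t-k}\,u_\theta(x)+s_k\,u_\theta(x+t)>0,\qquad1\le k\le t.
\qedhere
\]
\end{proof}

\section{Lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
We have $-\log Z_n\le(1+o(1))\,m_n$ as $n\to\infty$.
\end{proposition}

\begin{proof}
For $t\ge3$, the process $\sin(\pi S_k/t)/\cos^k(\pi/t)$ is a martingale. Stopping it
at $H_0\wedge H_t\wedge n$ gives
\[
\bP_1(H_0\wedge H_t>n)\ge\sin(\pi/t)\cos^n(\pi/t)\ge\frac2t\cos^n(\pi/t).
\]
Take $n$ so large that $\ell_n\ge1$ and $t_n\ge3$. Suppose that
$H_{\tau_{\ell_n}}<H_0\wedge\sigma$, that the next step is to the right, and that the
walk then stays in $(\tau_{\ell_n},\tau_{\ell_n+1})$ for $n$ further steps.
\emph{Whatever the value of $H_{\tau_{\ell_n}}$}, such a walk is alive and positive at
all times $1,\dots,n$. By the strong Markov property,
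\[
Z_n\ge p_{\ell_n}\,t_n^{-1}\cos^n(\pi/t_n).
\]
Since $\ell_n$ and $t_n$ tend to infinity, (E1) and (E2) give
\[
-\log Z_n\le(\lambda+o(1))\,\ell_n+(1+o(1))\,\frac{\pi^2n}{2t_n^2}
=(1+o(1))\,m_n.\qedhere
\]
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
We have $-\log Z_n\ge(1-o(1))\,m_n$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$, and take $\theta_0$ and $C$ from Proposition~\ref{prop:growth}.
By Lemma~\ref{lem:m}, we may assume that $n\ge2$ is large enough for
$m_n\le n\theta_0^2/2$.

\smallskip
\noindent{\bf Step 1. Eigenfunction expansion.}
Consider the $n\times n$ matrix
\[
K(x,y)=\tfrac12e^{-V(x)}\ind_{\{|x-y|=1\}},\qquad1\le x,y\le n.
\]
A path counted in~\eqref{eq:Z} has $S_1=1$ and then stays in $\{1,\dots,n\}$ up to
time $n$. Therefore $Z_n=\frac12(K^{n-1}e^{-V})(1)$. The matrix $K$ is self-adjoint
for the scalar product $\langle f,g\rangle=\sum_xe^{V(x)}f(x)g(x)$. Let
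$f_1,\dots,f_n$ be a real orthonormal basis of eigenvectors, with eigenvalues
$\mu_1,\dots,\mu_n$. Since $V\ge0$, we have $|f_j|\le1$ everywhere, and so
$|\langle f_j,e^{-V}\rangle|=|\sum_xf_j(x)|\le n$. Thus
\begin{equation}\label{eq:expansion}
Z_n=\frac12\sum_{j=1}^n\mu_j^{n-1}f_j(1)\,\langle f_j,e^{-V}\rangle
\le n^2\max_j|\mu_j|^{n-1}|f_j(1)|.
\end{equation}

\smallskip
\noindent{\bf Step 2. Each term pays both costs.}
Let $f$ be one of the $f_j$, with eigenvalue $\mu$. We have $|\mu|\le1$ because $K$ is
substochastic. Replacing $f(x)$ by $(-1)^xf(x)$ changes $\mu$ into $-\mu$ and
preserves $|f|$. So we may assume that $\mu=\cos\theta$ with $\theta\in[0,\pi/2]$. On
this interval $\cos\theta\le e^{-\theta^2/2}$, whence $\mu^{n-1}\le4e^{-n\theta^2/2}$.
We claim that
\begin{equation}\label{eq:claim}
e^{-n\theta^2/2}\,|f(1)|\le Ce^{-(1-\eps)^2m_n}.
\end{equation}
If $\theta>\theta_0$, this follows from $m_n\le n\theta_0^2/2$.

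Suppose that $\theta\le\theta_0$. With the convention $f(0)=f(n+1)=0$, the equation
$Kf=\mu f$ is the recursion~\eqref{eq:rec} for $1\le x\le n$. Hence $f=f(1)\,u_\theta$
on $\{0,\dots,n+1\}$, and in particular $u_\theta(n+1)=0$. By the positivity statement
in Proposition~\ref{prop:growth}, every $\ell$ satisfying~\eqref{eq:short} has
$\tau_\ell\le n$. Let $\ell\ge0$ be the largest one; the condition is void for
$\ell=0$. Then
\[
\theta>\frac{(1-\eps)\pi}{T_{\ell+1}}
\qquad\text{and}\qquad
|f(1)|\le Ce^{-(1-\eps)\lambda\ell}.
\]
The first inequality holds by maximality. The second is trivial for $\ell=0$. For
$\ell\ge1$ it follows from Proposition~\ref{prop:growth}, because
$|f(1)|\,u_\theta(\tau_\ell)=|f(\tau_\ell)|\le1$. Together they give
\[
e^{-n\theta^2/2}\,|f(1)|
\le C\exp\Big(-(1-\eps)^2\Big\{\lambda\ell+\frac{\pi^2n}{2T_{\ell+1}^2}\Big\}\Big),
\]
which implies~\eqref{eq:claim}.

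\smallskip
\noindent{\bf Step 3. Conclusion.}
By~\eqref{eq:expansion} and~\eqref{eq:claim}, $Z_n\le4Cn^2e^{-(1-\eps)^2m_n}$ for all
large $n$. Since $\log n=o(m_n)$ and $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} hold for every environment
satisfying (E1)--(E3), hence almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:as} and Slutsky's lemma, it suffices to show that $m_n/N$
converges in law to $F$. Fix $r>0$, and set
\[
y_r(x)=\frac{\pi}{\sqrt{2(r-\lambda x)}},\qquad0\le x<r/\lambda.
\]
The region where $\lambda x+\pi^2/(2y^2)\le r$ is
$\{0\le x<r/\lambda,\ y\ge y_r(x)\}$. Its mass under the intensity of $\Pi$ is
\[
I(r)=c\int_0^{r/\lambda}y_r(x)^{-\gamma}\,\dd x
=\frac{c\,(2r)^{1+\gamma/2}}{\lambda\,\pi^\gamma(\gamma+2)}.
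\]
As $I$ is finite, each such region almost surely contains finitely many points of
$\Pi$. Therefore $\bbP(F>r)=e^{-I(r)}$, and in particular $0<F<\infty$ almost surely.

On the other hand, $m_n>rN$ if and only if $T_{\ell+1}<\sqrt{n/N}\,y_r(\ell/N)$ for
all $0\le\ell<rN/\lambda$. By independence,
\begin{equation}\label{eq:product}
\bbP(m_n>rN)=\prod_{0\le\ell<rN/\lambda}(1-q_{n,\ell}),
\qquad q_{n,\ell}=\bbP\big(T_1\ge\sqrt{n/N}\,y_r(\ell/N)\big).
\end{equation}
Here $\sqrt{n/N}=N^{1/\gamma}$ and $y_r\ge y_r(0)>0$. So~\eqref{eq:tail} gives,
uniformly in $\ell$,
\[
q_{n,\ell}=(1+o(1))\,\frac cN\,y_r(\ell/N)^{-\gamma}.
\]
Thus $\max_\ell q_{n,\ell}\to0$, and $\sum_\ell q_{n,\ell}\to I(r)$ by convergence of
Riemann sums. The product in~\eqref{eq:product} therefore tends to
$e^{-I(r)}=\bbP(F>r)$.
\end{proof}

Finally we justify Comment~3. If $\bbP(T_1>t)\sim(\log t)^{-\alpha}$ with $\alpha>1$,
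then \eqref{eq:general} holds. Formula~\eqref{eq:product} is valid for any $N>0$, and
we take $N=(\frac12\log n)^\alpha$. Then $Nq_{n,\ell}\le1+o(1)$ uniformly in $\ell$.
Moreover, for each $\delta>0$, we have $Nq_{n,\ell}\to1$ uniformly in
$\ell\le(r/\lambda-\delta)N$. Hence $\bbP(m_n>rN)\to e^{-r/\lambda}$, and
Theorem~\ref{thm:as} transfers this limit to $-\log Z_n$.

\end{document}
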